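\documentclass[11pt,oneside,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The optimal threshold for embedding factorizations]{The Optimal Threshold for Embedding Factorizations of Complete Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider extending a factorization of $\lambda K_m^h$ to a factorization
of $\lambda K_n^h$ with a prescribed degree in each color. For $h\ge4$,
Bahmanian showed that the divisibility and degree-sum conditions suffice when
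$n\ge(h-1)m$. We prove that they suffice whenever $n\ge2m$, for every $h$.
This bound is best possible for all $h$ and $m$. The result extends the
H\"aggkvist--Hellgren theorem to arbitrary degrees and removes the gcd
hypothesis from a theorem of Bahmanian and Newman.

For $n<2m$, we show that $h-1$ explicit inequalities complete the criterion,
provided that $n-m\ge(\frac14+o(1))h^2$. The constant $\frac14$ is best
possible. Below it the inequalities are not sufficient, and the embedding
problem is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Let $h,m,n,\lambda$ be positive integers with $2\le h\le m<n$, and let
$[k]=\{1,\dots,k\}$. The hypergraph $\lambda K_v^h$ has $v$ vertices, and
each $h$-set of them occurs $\lambda$ times as an edge. A
\emph{factorization} is a partition of the edges into regular spanning
subhypergraphs, called \emph{factors} or \emph{colors}.

We are given a factorization $\cG=\{G_1,\dots,G_k\}$ of $\lambda K_m^h$, in
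which $G_i$ has degree $r_i\ge0$, and target degrees $s_i\ge\max\{r_i,1\}$.
The colors with $r_i=0$ are those that $\cG$ does not use. An
\emph{embedding} of $\cG$ is a factorization $\{F_1,\dots,F_k\}$ of
$\lambda K_n^h$ such that each $F_i$ has degree $s_i$ and induces $G_i$ on the
$m$ given vertices. Following~\cite{B2}, we call the data \emph{admissible} if
they satisfy the evident necessary conditions
\[
 h\mid ns_i\quad\text{for }i\in[k],\qquad
 \sum_{i\in[k]}s_i=\lambda\binom{n-1}{h-1}.
\]

\begin{theorem}[Optimal threshold]\label{thm:main}
If $n\ge2m$, then an embedding exists if and only if the data are admissible.
It can be chosen so that $F_i$ is connected whenever $s_i>\max\{r_i,1\}$.
For all $h,m,n$ with $n<2m$, there are admissible data with no embedding.
\end{theorem}

Write $x^+=\max\{0,x\}$. Every embedding forces the inequalities
\begin{equation}\label{eq:ineq}
 \sum_{i\in[k]}\bigl(c(n-m)s_i-(h-c)m(s_i-r_i)\bigr)^+
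 \le h\lambda\sum_{u=0}^{c-1}(c-u)\binom mu\binom{n-m}{h-u}
 \quad\text{for }c\in[h-1].
\end{equation}
For $n\ge2m$ they follow from admissibility. For $n<2m$ they are the only
further obstruction, unless $n-m$ is small in terms of $h$.

\begin{theorem}[Criterion below the threshold]\label{thm:below}
For every $\varepsilon>0$ there is an $h_0$ with the following property.
Suppose that $n<2m$ and that either
\[
 \textup{(H1)}\ \ n-m\ge2h^2,\qquad\text{or}\qquad
 \textup{(H2)}\ \ n-m\ge(\tfrac14+\varepsilon)h^2\ \text{ and }\ h\ge h_0.
\]
Then an embedding exists if and only if the data are admissible and
\eqref{eq:ineq} holds.
\end{theorem}

Existence depends only on the degrees (Lemma~\ref{lem:realize}). An instance
of the problem can therefore be specified by $h,m,n,\lambda$ and the distinct
pairs $(r_i,s_i)$ with their multiplicities, all written in binary.

\begin{theorem}[Hardness]\label{thm:hard}
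Fix $\varepsilon>0$, and consider admissible data that satisfy
\eqref{eq:ineq} and have $\lambda=1$ and $n-m\ge(\frac14-\varepsilon)h^2$.
For infinitely many $h$, some such data have no embedding. Moreover, deciding
whether such data have an embedding is NP-hard.
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no polynomially checkable
family of obstructions covers all $h$ and all $m<n$.

The problem goes back to Baranyai's factorization theorem~\cite{Baranyai} and
to a question of Cameron~\cite{Cameron} on parallelisms. Baranyai and
Brouwer~\cite{BB} conjectured that, when $h$ divides $m$ and $n$, a
$1$-factorization of $K_m^h$ extends to one of $K_n^h$ exactly when $n\ge2m$.
H\"aggkvist and Hellgren~\cite{HH} proved this. Bahmanian and
Newman~\cite{BN18} obtained the same threshold for $r$-factorizations under
the hypothesis $\gcd(m,n,h)=\gcd(n,h)$. For constant source and target
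degrees, the case $h=3$, $\lambda=1$ is solved in~\cite{BN16}, and the case
$h=4$ is nearly solved in~\cite{BH}. When the degrees depend on the color,
Bahmanian, Johnsen and Napirata~\cite{BJN} proved sufficiency for $n\ge hm$.
The closest earlier work is Bahmanian's paper~\cite{B2}, which lowers this
bound to $(h-1)m$ for $h\ge4$ and gives exact criteria for $h\le3$. Thus
Theorems~\ref{thm:main} and~\ref{thm:below} are new for $h\ge4$. Special cases
of \eqref{eq:ineq} occur, in equivalent forms, in~\cite{B2,BH}. For the
related problem of extending partial factorizations, see~\cite{BJ,WFW}.

We start from the reduction in~\cite{B2}, based on the detachment theorem
of~\cite{B1}, of the embedding problem to a system of equations in nonnegative
integers. We solve that system by exchanges. Every color is first given the
right number of edges and the right degree sums, without regard to how many
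edges of each kind exist. The errors are then moved along augmenting chains,
as in the theory of flows. If no chain reduces the total error, a weight
function built from the hypergeometric distribution gives a contradiction.

Section~\ref{sec:prelim} states the reduction, and Section~\ref{sec:complete}
contains the exchange argument. Sections~\ref{sec:large}, \ref{sec:small}
and~\ref{sec:hard} prove Theorems~\ref{thm:main}, \ref{thm:below}
and~\ref{thm:hard}, respectively. Section~\ref{sec:further} treats constant
degrees and simple factors.

\section{Preliminaries and allocations}\label{sec:prelim}

The vertices of $\cG$ are \emph{old} and the others are \emph{new}. The
\emph{level} of an edge is the number of old vertices in it. Put
\[
 N=n-m,\quad \mu=\frac{hm}n,\quad A=\binom{m-1}{h-1},\quad
 B=\binom{n-1}{h-1},\quad D=B-A,\quad M_u=\binom mu\binom N{h-u}.
\]
There are $\lambda M_u$ edges of level $u$, and those with $u<h$ have to be
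colored. For admissible data, put
\[
 \delta_i=s_i-r_i,\qquad b_i=m\delta_i,\qquad e_i=(ns_i-mr_i)/h.
\]
Since $h\mid mr_i$, these are nonnegative integers. They satisfy
\begin{equation}\label{eq:color}
 he_i=n\delta_i+Nr_i,\qquad he_i-b_i=Ns_i,\qquad b_i\le\mu e_i.
\end{equation}
Counting edges and old-vertex incidences gives
\begin{equation}\label{eq:totals}
 \sum_ie_i=\lambda\sum_{u<h}M_u,\qquad
 \sum_ib_i=\lambda mD=\lambda\sum_{u<h}uM_u.
\end{equation}

An \emph{allocation} is an array of nonnegative integers $x_{iu}$, for
$i\in[k]$ and $0\le u<h$, with
\[
 \sum_ix_{iu}=\lambda M_u,\qquad \sum_ux_{iu}=e_i,\qquad \sum_uux_{iu}=b_i.
\]
In other words, color $i$ receives a \emph{list} of $e_i$ levels with sum
$b_i$, and level $u$ is used $\lambda M_u$ times in all. A nonnegative real
solution is a \emph{fractional allocation}. Substituting $t=h-u$ gives the
count system of~\cite{B2}. We use two results from that paper.

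\begin{lemma}[{\cite[Theorem~4.2 and its proof]{B2}}]\label{lem:realize}
An embedding exists if and only if the data are admissible and an allocation
exists. For every allocation there is an embedding in which $F_i$ is connected
whenever $s_i>\max\{r_i,1\}$, and each $h$-set of level $u<h$ has multiplicity
at most $\lceil x_{iu}/M_u\rceil$ in $F_i$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~3.1]{B2}}]\label{lem:source}
If nonnegative integers $r_i$ satisfy $h\mid mr_i$ and $\sum_ir_i=\lambda A$,
then $\lambda K_m^h$ has a factorization with these degrees in which every
factor of degree at most $A$ is simple, that is, has no repeated edge.
\end{lemma}

Put $\Sigma_c=\sum_{u<c}(c-u)M_u$. After division by $h$, condition
\eqref{eq:ineq} reads
\begin{equation}\label{eq:convex}
 \sum_i(ce_i-b_i)^+\le\lambda\Sigma_c
\end{equation}
for $c\in[h-1]$. These are the usual inequalities of the convex order;
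compare~\cite{Strassen}. They always hold for $c=0$ and, by \eqref{eq:color}
and \eqref{eq:totals}, for $c=h$.

\begin{lemma}\label{lem:necessary}
If a fractional allocation exists, then \eqref{eq:convex} holds. If the data
are admissible and $n\ge2m$, then a fractional allocation exists.
\end{lemma}

\begin{proof}
For the first claim, sum the inequality
$(ce_i-b_i)^+\le\sum_{u<c}(c-u)x_{iu}$ over $i$. For the second, note that
$M_0^*=M_0-NA/h=\frac Nh\bigl(\binom{N-1}{h-1}-A\bigr)$ is nonnegative when
$N\ge m$, and that $M_0^*+\sum_{0<u<h}M_u=nD/h$. Take
$x_{i0}=\delta_iM_0^*/D+Nr_i/h$, and $x_{iu}=\delta_iM_u/D$ for $0<u<h$.
\end{proof}

In the rest of this section assume $N\ge h$, so that $M_0,\dots,M_h$ are
positive. For $0\le u\le h$, define the nonnegative numbers
\[
 \alpha(u)=u(N-h+u),\qquad \beta(u)=(h-u)(m-u),\qquad \Phi_u=M_u\alpha(u).
\]
Direct calculation gives
\begin{equation}\label{eq:balance}
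 \alpha(u)-\beta(u)=n(u-\mu),\qquad \Phi_{u+1}=M_u\beta(u)\quad\text{for }u<h.
\end{equation}
The second identity is the classical reversibility relation of the
Bernoulli--Laplace urn. It shows that $M_u/M_{u-1}=\beta(u-1)/\alpha(u)$
decreases with $u$, so $(M_u)$ is log-concave. The two identities also give
\begin{equation}\label{eq:flux}
 \Phi_c=n\sum_{u<c}(\mu-u)M_u,
\end{equation}
so $(\Phi_c)$ is unimodal, and $\Phi_{c+1}>\Phi_c$ exactly when $c<\mu$.

Let $\ell\ge0$ be the least integer with $\Phi_{\ell+1}\ge\Phi_h$. Then
$\ell\le h-1$, $\ell<\mu$, and
\begin{equation}\label{eq:ell}
 \Phi_v<\Phi_h\quad\text{for }v\le\ell,\qquad
 \Phi_v\ge\Phi_h\quad\text{for }\ell<v\le h.
\end{equation}
Since $\Phi_1=mN\binom{N-1}{h-1}$ and $\Phi_h=mN\binom{m-1}{h-1}$, we have
$\ell=0$ if and only if $n\ge2m$.

\section{Completing a partial allocation}\label{sec:complete}

In this section the data are admissible and $N>h$. In particular, $n>2h$.

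Suppose that the $\lambda M_u$ copies of each level $u<\ell$ have been
distributed among the colors. Let $e_i'$ be $e_i$ minus the number of entries
given to color $i$, and let $b_i'$ be $b_i$ minus their sum. We call this
distribution a \emph{start} if every $e_i'\ge0$ and
\begin{equation}\label{eq:start}
 \sum_i(ce_i'-b_i')^+\le\lambda\sum_{\ell\le u<c}(c-u)M_u
 \qquad\text{for }\ell\le c\le h-1.
\end{equation}
When $n\ge2m$ there is nothing to distribute, and the empty distribution is a
start by Lemma~\ref{lem:necessary}. For $1\le v<h$, put
\[
 \gamma(v)=(N-h+v)\max\{(m-v)/2,\ m-2h\}.
\]

\begin{lemma}\label{lem:gain}
Let $v,w_1,\dots,w_{e_i-1}\in\{0,\dots,h-1\}$ have sum $b_i$, with $v\ge1$.
Then
\[
 \sum_j\beta(w_j)\ge\alpha(v)+\gamma(v).
\]
\end{lemma}

\begin{proof}
As $v\ge1$, we have $\delta_i\ge1$. Since $e_i\ge n\delta_i/h>2\delta_i$, we
get $e_i-1\ge2\delta_i$. The mean $\bar w$ of the $w_j$ therefore satisfies
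$\bar w\le m/2-v/(2\delta_i)$, and clearly $\bar w\le h$. By \eqref{eq:color},
\[
 (e_i-1)(h-\bar w)=Ns_i-h+v\ge\delta_i(N-h+v).
\]
The function $\beta$ is convex, so
\[
 \sum_j\beta(w_j)\ge(e_i-1)(h-\bar w)(m-\bar w)
 \ge(N-h+v)\max\{(m+v)/2,\ m-h\}.
\]
Now subtract $\alpha(v)=(N-h+v)v$.
\end{proof}

\begin{proposition}\label{prop:complete}
An allocation exists if there is a start and
\begin{equation}\label{eq:numeric}
 \bigl(M_v-h(h-3)\bigr)\gamma(v)\ge(\ell+1)\Phi_h
 \qquad\text{for }\ell<v\le h-2.
\end{equation}
\end{proposition}

\begin{proof}
Fix a start and call its entries \emph{fixed}. Condition \eqref{eq:start} with
$c=\ell$ gives $b_i'\ge\ell e_i'$. For $c=h-1$, its right side equals
$\sum_i((h-1)e_i'-b_i')$ by \eqref{eq:totals}, so $b_i'\le(h-1)e_i'$ for every
$i$. We can thus complete the list of each color $i$ with $e_i'$ \emph{free}
entries from $\{\ell,\dots,h-1\}$ whose sum is $b_i'$. Call any such
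completion a \emph{trial}.

For a trial, let $y_u$ be the total number of entries equal to $u$, and put
\[
 E_v=\sum_{u=v}^{h-1}(y_u-\lambda M_u)\qquad\text{for }0\le v\le h-1.
\]
By \eqref{eq:totals}, $E_v=0$ for $v\le\ell$ and $\sum_vE_v=0$. For every
function $f$, summation by parts gives
\begin{equation}\label{eq:parts}
 \sum_{u<h}(y_u-\lambda M_u)f(u)=\sum_{v=1}^{h-1}E_v\bigl(f(v)-f(v-1)\bigr).
\end{equation}
Choose a trial that minimizes $\sum_v|E_v|$. If the minimum is zero, the trial
is an allocation. Suppose it is not. Then some $E_v$ is positive and another
is negative, so $h\ge3$.

\smallskip\noindent\emph{Step 1: a closed set of levels.}
Take two free entries $v>\ell$ and $w<h-1$ in the same list, and replace them
by $v-1$ and $w+1$. This \emph{move} produces another trial. It subtracts one
from $E_v$ and adds one to $E_{w+1}$.

Begin with $S=\{v:E_v>0\}\cup\{h\}$ and with all lists unmarked. Repeat the
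following as long as possible, without changing the trial. Find an unmarked
list that has a free entry $v\in S$ and another free entry $w$ with
$w+1\notin S$. Mark the list, and call the chosen entry $v$ its \emph{pivot}.
For each free entry $w'$ of the list other than the pivot, add $w'+1$ to $S$
if it is not there yet, and call $v$ the \emph{parent} of this new element.

Let $z$ be an element added in this process. Following parents gives a chain
$v_0,v_1,\dots,v_p=z$ with $E_{v_0}>0$. Its elements joined $S$ at strictly
increasing times, so its $p$ links come from $p$ different lists. We can
therefore make all the corresponding moves at once. Their net effect is to
subtract one from $E_{v_0}$ and add one to $E_z$. Minimality gives $E_z\ge0$.
Hence the final set $S\subseteq\{\ell+1,\dots,h\}$ satisfies
\begin{equation}\label{eq:signs}
 E_v\ge0\ \text{ for }v\in S\setminus\{h\},\qquad
 E_v\le0\ \text{ for }v\notin S,
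\end{equation}
with at least one strict inequality of each kind. The set $S\cap[h-1]$ was
initially nonempty, grew at each marking, and never became all of $[h-1]$. So
at most $h-3$ lists are marked.

Call a level $u<h$ a \emph{top} if $u\in S$ and $u+1\notin S$, and a
\emph{bottom} if $u\notin S$ and $u+1\in S$. Every list is of one of the
following kinds.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item No free entry lies in $S$.
\item Every free entry $u$ has $u+1\in S$.
\item One free entry is a top, and all other free entries are bottoms.
\item The list is marked, its pivot is a top, and every other free entry $u$
has $u+1\in S$.
\end{enumerate}
Indeed, a marked list is of kind (b) or (d). If an unmarked list has a free
entry $v\in S$, then all its other free entries $w$ have $w+1\in S$. If also
$v+1\in S$, the list is of kind (b). If not, then none of these other entries
lies in $S$, since otherwise the list could have been marked. It is then of
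kind (c).

\smallskip\noindent\emph{Step 2: there is a top.}
Otherwise $S=\{c+1,\dots,h\}$ for some $c$ with $\ell<c\le h-2$, and all lists
are of kind (a) or (b). In each list the free entries are then all at most $c$
or all at least $c$. Consequently
\[
 \sum_{\ell\le u<c}(c-u)y_u=\sum_i(ce_i'-b_i')^+.
\]
Applying \eqref{eq:parts} to $f(u)=(c-u)^+$ and using \eqref{eq:signs}, we get
\[
 \sum_{\ell\le u<c}(c-u)(y_u-\lambda M_u)=-\sum_{v\le c}E_v>0.
\]
This contradicts \eqref{eq:start}.

\smallskip\noindent\emph{Step 3: a weight function.}
Let $\mathbf 1_S$ be the indicator function of $S$. For $0\le u<h$, put
\[
 \psi(u)=\alpha(u)\mathbf 1_S(u)-\beta(u)\mathbf 1_S(u+1),
\]
and let $\Psi=\sum_uy_u\psi(u)$ be the total weight of all entries. By
\eqref{eq:balance},
\[
 \sum_{u<h}M_u\psi(u)=\sum_{v\in S\setminus\{h\}}\Phi_v-\sum_{v\in S}\Phi_v
 =-\Phi_h.
\]
Let $v\in[h-1]$. If $v\in S$, then $\psi(v)\ge n(v-\mu)$ and
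$\psi(v-1)\le n(v-1-\mu)$, so $\psi(v)>\psi(v-1)$. If $v\notin S$, then
$\psi(v)\le0\le\psi(v-1)$. Thus \eqref{eq:parts} and \eqref{eq:signs} give
\begin{equation}\label{eq:lower}
 \Psi>-\lambda\Phi_h.
\end{equation}

We now bound $\Psi$ from above. Let $\Psi_i$ be the weight of list $i$, and
let $W_i\ge0$ be the sum of $\beta(u)$ over its fixed entries $u$. Fixed
entries have weight zero. The sum of $n(u-\mu)$ over the whole list is at most
zero by \eqref{eq:color}. Since $-n(u-\mu)\le\beta(u)$, its sum over the free
entries is at most $W_i$. According to the kind of the list, and writing $v$
for its top entry if it has one, we obtain the following bounds.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $\Psi_i\le0\le W_i$, because no entry has positive weight.
\item $\Psi_i\le W_i$, because $\psi(u)\le n(u-\mu)$ whenever $u+1\in S$.
\item $\Psi_i\le W_i-\gamma(v)$. Indeed, $\Psi_i-W_i$ equals $\alpha(v)$ minus
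the sum of $\beta$ over all other entries, and Lemma~\ref{lem:gain} applies.
\item $\Psi_i\le W_i+\beta(v)$, as in (b), because $\psi(v)=n(v-\mu)+\beta(v)$.
\end{enumerate}
By \eqref{eq:balance} and \eqref{eq:ell},
$\sum_iW_i=\lambda(\Phi_1+\dots+\Phi_\ell)\le\lambda\ell\Phi_h$.

Let $v$ be a top. Then $\ell<v\le h-2$, since $h\in S$. By \eqref{eq:signs},
$y_v-\lambda M_v=E_v-E_{v+1}\ge0$. The entries equal to $v$ lie in distinct
lists of kinds (c) and (d), and at most $h-3$ of these lists are of kind (d).
Moreover, $\beta(v)/\gamma(v)\le2(h-v)/(N-h+v)\le h-1$. So these lists
contribute to $\sum_i(\Psi_i-W_i)$ at most
\[
 -\lambda M_v\gamma(v)+(h-3)\bigl(\gamma(v)+\beta(v)\bigr)
 \le-\lambda\bigl(M_v-h(h-3)\bigr)\gamma(v)\le-\lambda(\ell+1)\Phi_h.
\]
Different tops involve different lists, and lists of kinds (a) and (b)
contribute at most zero. Since there is at least one top,
\[
 \Psi\le\lambda\ell\Phi_h-\lambda(\ell+1)\Phi_h=-\lambda\Phi_h,
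\]
contrary to \eqref{eq:lower}.
\end{proof}

To verify \eqref{eq:numeric} we use the following estimate. For
$1\le v\le h-2$ we have $\binom mv\ge h$ and
$\binom N{h-v}\ge\binom N2\ge\binom{h+1}2$. Hence $M_v\ge h^2(h+1)/2$, and
\begin{equation}\label{eq:discount}
 M_v-h(h-3)\ge\max\{2/3,\ 1-2/h\}\,M_v.
\end{equation}

\section{Embeddings when \texorpdfstring{$n\ge2m$}{n >= 2m}}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2m$ and let the data be admissible. By Lemma~\ref{lem:realize}, we
need only find an allocation.

First let $N=h$, so that $m=h$. Then $e_i=2\delta_i+r_i$, $b_i=h\delta_i$, and
$\sum_ir_i=\lambda=\lambda M_0$. Complementation splits the edges of levels
$1,\dots,h-1$ into $\lambda D$ pairs, each with level sum $h$. Give color $i$
the levels of $\delta_i$ of these pairs, together with $r_i$ zeros.

Now let $N>h$. Here $\ell=0$ and a start exists, so it remains to check
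\eqref{eq:numeric}. This is vacuous for $h=2$. For $1\le v\le h-2$, put
\[
 P_v=\tfrac12M_v(N-h+v)(m-v)\le M_v\gamma(v).
\]
We have $P_1=\frac{m-1}2\Phi_1\ge\frac{m-1}2\Phi_h$, which settles $h=3$. For
$h\ge4$ it gives $P_1\ge\frac32\Phi_h$. At the other end, \eqref{eq:balance}
and $N\ge\max\{m,5\}$ give
\[
 P_{h-2}=\frac{N-2}4\,\Phi_{h-1}
 =\frac{N-2}4\cdot\frac{(h-1)(N-1)}{m-h+1}\,\Phi_h\ge\frac94\Phi_h.
\]
The sequence $(P_v)$ is a product of positive log-concave sequences, so its
minimum is attained at an end. Thus $P_v\ge\frac32\Phi_h$ throughout, and
\eqref{eq:numeric} follows from \eqref{eq:discount}.
Proposition~\ref{prop:complete} yields an allocation.

Finally, let $n<2m$. Take $\lambda=h$ and two colors, with $r_1=s_1=hA$,
$r_2=0$ and $s_2=hD$. These data are admissible. In an embedding, every edge
of color $1$ through a new vertex would consist of new vertices. This requires
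$hA\le h\binom{N-1}{h-1}$, which fails because $N<m$.
\end{proof}

\section{Embeddings when \texorpdfstring{$n<2m$}{n < 2m}}\label{sec:small}

In this section $m>N$, so $\ell\ge1$. We assume admissibility,
\eqref{eq:convex}, and (H1) or (H2). Under (H2), the symbol $o(1)$ refers to
$h\to\infty$ with $\varepsilon$ fixed, uniformly in the other parameters. We
construct a start greedily, after showing that enough edges remain in reserve
at each step.

\subsection{A reserve inequality}

Let $K_c$ be the number of colors with $\delta_i\ge1$ and $b_i\le ce_i$, and
put
\[
 \Gamma(a,c)=\sum_{a<u<c}(c-u)M_u.
\]

\begin{lemma}\label{lem:reserve}
If $0\le a<\ell$ and $a+2\le c\le h-1$, then $(c-a-1)K_c\le\lambda\Gamma(a,c)$.
\end{lemma}

\begin{proof}
Note that $h\ge3$. Suppose first that $c<\mu+1$. Each color counted by $K_c$
has $(c+1)e_i-b_i\ge e_i\ge m/c$. So \eqref{eq:convex} at $c+1$ gives
$K_c\le\lambda c\Sigma_{c+1}/m$.

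The quotient $\Gamma(a,c)/(c-a-1)$ is the mean of the first $c-a-1$ terms of
the sequence $(jM_{c-j})_{j=1}^{c-1}$, which is log-concave and hence
unimodal. If the last of these terms is at least the first, then their mean is
at least the first term. If not, the last of them is at most every earlier
term and at least every later term, so their mean is at least the mean of the
whole sequence. With $\Gamma=\Gamma(0,c)$, it is therefore enough to prove
\[
 \text{(i)}\quad c\Sigma_{c+1}\le mM_{c-1},\qquad\qquad
 \text{(ii)}\quad c(c-1)\Sigma_{c+1}\le m\Gamma.
\]
Put $R_u=M_u/M_{u-1}$. By \eqref{eq:balance}, $R_u$ is decreasing, $R_u>1$ for
$u<\mu$, and
\[
 R_u\le\frac{m(h-u+1)}{u(N-h)}.
\]
In particular, $M_0<M_1<\dots<M_{c-1}$.

For (i), use $\mu>c-1$. The difference $(c+1-u)-2(\mu-u)$ is at most $2$ for
$u=c-1$, at most $1$ for $u=c-2$, and negative for smaller $u$. By
\eqref{eq:flux},
\[
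 \Sigma_{c+1}\le M_c+3M_{c-1}+2\Phi_c/n
 =\bigl(R_c+3+2\beta(c-1)/n\bigr)M_{c-1}.
\]
Since $m>N$ and $n>2N$, this gives
\[
 \frac{c\Sigma_{c+1}}{mM_{c-1}}
 \le\frac{h-c+1}{N-h}+\frac{3c}m+\frac{2c(h-c+1)}n
 \le\frac{3h}{N-h}+\frac{(h+1)^2}{4N}.
\]
The right side is at most $\frac35+\frac29$ under (H1), and at most
$1/(1+4\varepsilon)+o(1)$ under (H2). This proves (i).

For (ii), let $1\le w\le c-1$ be an integer and put
$\Gamma_w=\sum_{j=1}^wjM_{c-j}$. Split
$\Sigma_{c+1}=\sum_{j=0}^c(j+1)M_{c-j}$ into four parts.
\begin{itemize}[leftmargin=2em]
\item The terms with $j<w$ sum to $\sum_{j=1}^wjM_{c-j}R_{c-j+1}\le R_{c-w+1}\Gamma_w$.
\item The term $j=w$ is at most $2\Gamma_w/w$, since
$\Gamma_w\ge\binom{w+1}2M_{c-w}$.
\item The terms with $w<j<c$ sum to at most $(1+1/w)(\Gamma-\Gamma_w)$.
\item The term $j=c$ is at most $hM_0\le M_1\le\Gamma/(c-1)$.
\end{itemize}
We have $R_{c-w+1}+2/w\ge1+1/w$. This is clear for $w=1$, and for $w\ge2$ it
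follows from $R_{c-w+1}>1$. Hence (ii) holds if, for some $w$,
\begin{equation}\label{eq:w}
 c(c-1)\bigl(R_{c-w+1}+2/w\bigr)+c\le m.
\end{equation}
For $w=1$, the left side of \eqref{eq:w} is at most
\begin{equation}\label{eq:w1}
 m\,\frac{(c-1)(h-c+1)}{N-h}+2c^2.
\end{equation}
Under (H1), the first term is at most $m/4$. Also $\mu>h/2\ge3/2$, so
$c<\mu+1<5\mu/3$, while $n^2\ge4mN$ gives $\mu^2\le h^2m/(4N)\le m/8$. Thus
$2c^2\le25m/36$, and \eqref{eq:w} holds. Under (H2), if $c\le h/8$, then
\eqref{eq:w1} is at most $(\frac7{16}+\frac18+o(1))m<m$. If $c>h/8$, take
$w=\lceil\sqrt h\,\rceil$ and put $u=c-w+1=(1-o(1))c$. The left side of
\eqref{eq:w} is then at most
\[
 (1+o(1))\,m\,\frac{u(h-u+1)}{N-h}+O(h^{3/2})
 \le\Bigl(\frac1{1+4\varepsilon}+o(1)\Bigr)m<m.
\]
This proves the lemma for $c<\mu+1$.

Now let $c\ge\mu+1$ and put $c'=\lceil\mu\rceil$. Then $a+2\le c'<c$, because
$a<\ell<\mu$. Also $K_c=K_{c'}$, because every color has $b_i\le\mu e_i$. For
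$a<u<c'$ we have $(c-u)/(c'-u)\ge(c-a-1)/(c'-a-1)$. So
$\Gamma(a,c)/(c-a-1)\ge\Gamma(a,c')/(c'-a-1)$, and the case already proved
applies to $c'$.
\end{proof}

\subsection{Assigning the low levels}

\begin{lemma}\label{lem:greedy}
There is a start.
\end{lemma}

\begin{proof}
We distribute the levels below $\ell$ in increasing order. At each stage, let
$z_u$ be the number of copies of level $u$ not yet distributed. Let
$e_i',b_i'$ be the remaining demands of color $i$, and put
$j_i(c)=ce_i'-b_i'$. We maintain $e_i'\ge0$ and
\begin{equation}\label{eq:invariant}
 \sum_ij_i(c)^+\le\sum_{u<c}(c-u)z_u\qquad\text{for }0\le c\le h-1.
\end{equation}
Initially this is \eqref{eq:convex}, and at the end it gives \eqref{eq:start}.

First give $e_i$ zeros to every color with $\delta_i=0$. The case $c=1$ of
\eqref{eq:invariant} shows that there are enough zeros. Both sides of
\eqref{eq:invariant} decrease by the same amount.

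Now let $a$ be the least level with $z_a>0$, and suppose that $a<\ell$. Call
$c\in\{a+1,\dots,h-1\}$ \emph{open} if $j_i(c)\ge c-a$ for some color $i$. We
claim that if $c$ is not open, then
\begin{equation}\label{eq:notopen}
 \sum_ij_i(c)^+\le\lambda\Gamma(a,c).
\end{equation}
Each term is at most $c-a-1$, which proves the claim for $c=a+1$. All entries
distributed so far are less than $c$, so no $j_i(c)$ has increased. Every
color with $j_i(c)>0$ is therefore counted by $K_c$, and
Lemma~\ref{lem:reserve} proves the claim for $c\ge a+2$.

By \eqref{eq:totals},
$\sum_ij_i(h-1)=\sum_u(h-1-u)z_u>\lambda\Gamma(a,h-1)$. So $h-1$ is open. Let
$c^*$ be the least open value, and choose $i$ with $j_i(c^*)\ge c^*-a$. By
\eqref{eq:invariant} we have $j_i(a)\le0<j_i(c^*)$, so $e_i'\ge1$. Give one
copy of $a$ to color $i$. This subtracts $c-a$ from $j_i(c)$ for every $c$.

For $c\ge c^*$, before this step we had
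$j_i(c)=j_i(c^*)+(c-c^*)e_i'\ge c-a$. Both sides of \eqref{eq:invariant}
therefore drop by $c-a$. For $a<c<c^*$, the left side does not increase and
the right side remains at least $\lambda\Gamma(a,c)$, so \eqref{eq:notopen}
applies. For $c\le a$, the new values satisfy
$j_i(c)=j_i(a)-(a-c)e_i'\le0$. Thus \eqref{eq:invariant} is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Necessity follows from Lemmas~\ref{lem:realize} and~\ref{lem:necessary}. For
sufficiency, by Lemma~\ref{lem:greedy} and Proposition~\ref{prop:complete}, it
remains to check \eqref{eq:numeric}. Let $\ell<v\le h-2$, so that $h\ge3$.
Using $M_v=\Phi_{v+1}/\beta(v)$, \eqref{eq:ell}, and
$(\ell+1)(h-v)\le h^2/4$, we get
\[
 M_v\gamma(v)\ge\Phi_h\,\frac{(N-h)(m-2h)}{(h-v)m}
 \ge(\ell+1)\Phi_h\cdot\frac{4(N-h)}{h^2}\Bigl(1-\frac{2h}m\Bigr).
\]
The product of the last two factors is at least $4$ under (H1), and at least
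$1+4\varepsilon-o(1)$ under (H2). In either case \eqref{eq:discount} gives
\eqref{eq:numeric}.
\end{proof}

\section{Hardness when \texorpdfstring{$n-m$}{n-m} is small}\label{sec:hard}

If equality holds in \eqref{eq:convex}, an allocation must solve an exact
bin-packing problem. We use this to encode \textsc{3-Partition}. Its input
consists of positive integers $a_1,\dots,a_{3p}\le T$ with sum $pT$, and the
question is whether they can be split into triples of sum $T$. This problem is
NP-complete even when the numbers are written in unary~\cite{GJ}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an integer $d\ge2$ with $1/(4d)<\varepsilon$. Given an instance of
\textsc{3-Partition}, let $L>\max\{p,T\}$ be a multiple of $d(d-1)$ that is
sufficiently large in terms of $d$ and $\varepsilon$. Put
\[
 c=2dL,\qquad z=c-L+1,\qquad Q=(d-1)L,\qquad h=2c+1,\qquad N=hQ.
\]
Then $N\ge(\frac14-\varepsilon)h^2$. Every prime factor of $cQ$ divides $L$,
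so $z$ and $c+1$ are coprime to $cQ$. Choose $P$ with $h^8\le P<2h^8$ and
$(c+1)P\equiv-z\pmod{cQ}$. Set $m=hP$, $n=m+N$ and $\lambda=1$. Since $h$
divides $m$ and $n$, all divisibility conditions hold automatically. With
$\eta=h^{-6}$, we have
\begin{equation}\label{eq:eta}
 M_{u-1}/M_u\le hN/(m-h)\le\eta\qquad\text{for }u\in[h].
\end{equation}

\smallskip\noindent\emph{Items and bins.}
Regard each edge of level $u<c$ as an \emph{item} of size $c-u$. The total
size of the items is $\Sigma_c$. An item is \emph{large} if its size exceeds
$z$, and \emph{small} otherwise. Let $J$ be the total size of the small items.
By \eqref{eq:eta}, $M_{c-1}\le J\le M_{c-1}/(1-\eta)^2$, and at most
$2\eta M_{c-1}$ items have size greater than one.

For an integer $0\le j\le2h$, choose $\delta\in[cQ]$ with
$z\delta\equiv j\pmod{cQ}$, and put
\[
 s=\frac{j+(c+1)P\delta}{cQ},\qquad r=s-\delta.
\]
These are positive integers. A color with these degrees has $e=Qs+P\delta$ and
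$b=m\delta$. It therefore satisfies $ce-b=j$ and $j\le m/c\le e\le mh$. Call
it a \emph{bin of capacity $j$}. A bin of capacity $z$ has $\delta=1$ and
$e=(m+z)/c$.

Take the following bins.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item For each $w$ with $z<w\le c$, take $M_{c-w}-|\{t:z+a_t=w\}|$ bins of
capacity $w$. This number is positive, since $M_{c-w}\ge M_0>3p$.
\item Take $p$ bins of capacity $3z+T$.
\item Take $\lfloor J/z\rfloor$ bins of capacity $z$, and one of capacity
$J-z\lfloor J/z\rfloor$.
\end{enumerate}
Since $z<z+a_t\le c$, the total capacity in (i) and (ii) equals the total size
of the large items. The total capacity in (iii) is $J$.

Let $e^*$ be the sum of $e_i$ over all bins. At most $2\eta M_{c-1}$ bins have
capacity different from $z$, and $N-h+c\le2Q(c+2)$. Hence
\[
 e^*\le\frac{M_{c-1}}{(1-\eta)^2z}\cdot\frac{m+z}c+2\eta mhM_{c-1},
 \qquad M_c\ge\frac{m-c}{2Qc}\,M_{c-1}.
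\]
As $L\to\infty$, this gives
$e^*/M_c\le2Q/z+o(1)\le(2d-2)/(2d-1)+o(1)$. So $e^*\le M_c$.

Summing over the bins, we have $\sum r_i\le e^*\le M_c<M_h/P=A$ by
\eqref{eq:eta}, and $m\sum\delta_i\le ce^*\le cM_c<mD$. We may therefore add
one last color with $r=A-\sum r_i>0$ and $\delta=D-\sum\delta_i>0$. The
resulting data are admissible, and $\cG$ exists by Lemma~\ref{lem:source}.

\smallskip\noindent\emph{Allocations are exact packings.}
In an allocation, a bin $i$ of capacity $j$ satisfies
\[
 j=\sum_u(c-u)x_{iu}\le\sum_{u<c}(c-u)x_{iu}.
\]
The capacities sum to $\Sigma_c$, so equality holds for every bin. Thus the
items are packed into the bins, and each bin is filled exactly.

Conversely, suppose such a packing is given. A bin $i$ of capacity $j$ holds
at most $j\le e_i$ items. Pad its list to length $e_i$ with entries $c$, which
is possible because $e^*\le M_c$. Give all remaining entries to the last
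color. By \eqref{eq:totals}, this is an allocation.

The same padding can be applied to the fractional packing in which a bin of
capacity $j$ takes the fraction $j/\Sigma_c$ of every item. So a fractional
allocation always exists, and \eqref{eq:ineq} holds by
Lemma~\ref{lem:necessary}.

\smallskip\noindent\emph{Exact packings correspond to partitions into triples.}
Large items fit only into the bins in (i) and (ii). In an exact packing they
must therefore fill those bins. Since $c<2z$, each bin in (i) holds a single
item. The remaining large items have sizes $z+a_1,\dots,z+a_{3p}$ and fill the
bins in (ii). As $2c<3z+T<4z$, each of these bins holds exactly three items.
This solves the instance of \textsc{3-Partition}.

Conversely, a solution of that instance packs the large items in this way.
Since $\lfloor J/z\rfloor\ge2\eta M_{c-1}$, each small item of size greater
than one can go into its own bin of capacity $z$. The items of size one then
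fill the remaining space.

We can take $L$, and hence $h$, polynomial in the length of the unary input.
There are $O(h)$ distinct pairs $(r_i,s_i)$, and all numbers involved have
$O(h\log h)$ digits. So the reduction runs in polynomial time. Finally, the
instance $(1,1,1,1,1,3)$ with $T=4$ has no solution. Letting $L$ vary gives
data without an embedding for infinitely many $h$.
\end{proof}

\section{Constant degrees and simple factors}\label{sec:further}

\subsection{Constant degrees}

An \emph{$r$-factorization} is one in which all factors have degree $r\ge1$.
The second statement below contains the theorem of~\cite{HH}, and also the
equal-degree theorem of~\cite{BN18} without its gcd hypothesis.

\begin{corollary}\label{cor:constant}
If $n\ge2m$, an $r$-factorization of $\lambda K_m^h$ embeds in an
$s$-factorization of $\lambda K_n^h$ if and only if $h\mid ns$,
$s\mid\lambda B$ and $r\le s\le rB/A$. For arbitrary $n>m$, it embeds in an
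$r$-factorization of $\lambda K_n^h$ if and only if $h\mid nr$,
$r\mid\lambda B$ and $n\ge2m$.
\end{corollary}

\begin{proof}
The inequality $s\le rB/A$ says that the number $\lambda B/s$ of target colors
is at least the number $\lambda A/r$ of colors used by $\cG$. So the first
statement follows from Theorem~\ref{thm:main}. If $s=r$, the colors used by
$\cG$ have total degree $\lambda A$ at each new vertex, and they contain no
edge with both old and new vertices. This forces $\binom{N-1}{h-1}\ge A$, that
is, $n\ge2m$.
\end{proof}

The description of the possible target degrees in~\cite[Theorem~7.1]{B2} uses
its hypothesis on $n$ only through the existence theorem. It therefore holds
for all $n\ge2m$ as well.

\subsection{Simple factors}

Let $I\subseteq[k]$. If $F_i$ is to be simple for $i\in I$, then necessarily
\begin{equation}\label{eq:simple}
 G_i\text{ is simple and }s_i-r_i\le D\qquad\text{for }i\in I.
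\end{equation}
For $h\ge4$ and $n\ge(h-1)m$, this condition and admissibility are
sufficient~\cite[Corollary~6.7]{B2}. The cyclic assignment used
in~\cite[Lemma~6.6]{B2} gives the following extension.

\begin{corollary}\label{cor:simple}
Let $n\ge2m$ and $\gcd(m,h)\mid n$. An embedding with $F_i$ simple for
$i\in I$ exists if and only if the data are admissible and \eqref{eq:simple}
holds.
\end{corollary}

\begin{proof}
Put $g=h/\gcd(n,h)$. This divides $B$ and every $s_i$. It also divides
$h/\gcd(m,h)$, and hence $A$ and every $r_i$. Apply Theorem~\ref{thm:main}
with $\lambda=1$ to one color with $r=s=A$ and $D/g$ colors with $r=0$ and
$s=g$. The resulting allocation consists of $NA/h$ zeros and $D/g$ lists, each
of length $ng/h$ and sum $mg$.

Run through these lists cyclically $\lambda$ times. Give color $i$ the next
$\delta_i/g$ lists, together with $Nr_i/h$ zeros. This is an allocation for
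the original data. For $i\in I$ we have $\delta_i\le D$ and $r_i\le A$, so
$x_{iu}\le M_u$ for all $u$. Now apply Lemma~\ref{lem:realize}.
\end{proof}

\begin{remark}
In contrast to Theorem~\ref{thm:main}, this corollary needs a hypothesis
beyond $n\ge2m$. Let $h$ be large, $m=2h$ and $n=4h+1$, and choose
$\rho\in[h]$ with $h\mid\rho+D$. Let $I$ consist of $\lambda-1$ colors with
$(r_i,\delta_i)=(\rho,D)$. Add $D$ colors with $(r_i,\delta_i)=(h-1,1)$, and
one color with $\delta_i=0$ that takes the remaining source degree. This
degree is positive for large $\lambda$, since $\rho<A$. All $s_i$ are
multiples of $h$, so the data are admissible. By Lemma~\ref{lem:source}, we
can choose $\cG$ so that \eqref{eq:simple} holds.

If the factors in $I$ were simple, each would contain one copy of every
$h$-set of level between $1$ and $h-1$. The last copy of these sets would be
shared among $D$ lists of sum $2h$. Each such list has at most four entries
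exceeding $2h/5$, so
\[
 \sum_{2h/5<u<h}M_u\le4D<4B=\Bigl(1-\frac1n\Bigr)\binom nh.
\]
But $\mu=h/2-O(1)$, and Hoeffding's tail bound for the hypergeometric
distribution~\cite{Hoeffding} shows that the left side is
$(1-e^{-\Omega(h)})\binom nh$. This is a contradiction.
\end{remark}

The construction in Theorem~\ref{thm:hard} uses unequal degrees and unbounded
$h$. It does not rule out an exact criterion for constant degrees when $n<2m$
and $n-m$ is below the range of Theorem~\ref{thm:below}. We leave that case
open.

\end{document}
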